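\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\def\RR{{\mathbb R}}
\def\SS{{\mathbb S}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\shift}{\Delta^{\frac12}}
\newcommand{\dom}{\mathrm{Dom}}
\newcommand{\re}{\mathrm{Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short computation of the deficiency indices\\ of bound state operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tanimoto's theorem on the deficiency indices of
$M_{\overline f}\shift$, where $\shift$ continues a function analytically across a strip
and $f$ is bounded, analytic and symmetric on that strip.
The sum of the indices is the degree of the inner factor of $f$,
and they differ by at most one.

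The proof needs no growth condition on the outer factor,
so it also settles the case left open in the original work.
\end{abstract}

\section{Introduction}

It is often easier to count the solutions of an eigenvalue equation than to find them.
For a closed symmetric operator, the sum of the deficiency indices is the codimension
of its domain in the domain of the adjoint. If one can also compare the two indices,
little remains to be done.

We apply this remark to the operator
\[
 (A_f\xi)(\theta) = \overline{f(\theta)}\,\xi(\theta-\pi i),
\]
where $f$ is bounded and analytic on $\RR+i(-\pi,0)$ and $f(\theta-\pi i)=\overline{f(\theta)}$.
Up to a rescaling, it is the one-particle part of the bound state operator of
Cadamuro and Tanimoto \cite{CT15}. Its self-adjoint extensions enter the construction
of wedge-local observables in integrable quantum field theory \cite{Tanimoto16}.

Tanimoto determined the deficiency indices of $A_f$ \cite[Theorem 4.1]{Tanimoto15},
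assuming that the outer factor of $f$ satisfies
\begin{equation}\label{eq:growth}
 |f_{\mathrm{out}}(\zeta)|^{-1}\le C\exp\left(Ce^{a|\re\zeta|}\right)
 \quad\text{for some } C>0,\ 0\le a<1,
\end{equation}
and left the remaining case open. His proof has separate arguments for finite Blaschke products,
two kinds of infinite ones, singular inner functions and outer functions.
It rests on periodic continuation, Phragm\'en--Lindel\"of arguments and estimates
of Poisson integrals. Correa da Silva and Lechner later studied the analogous operators
for an endomorphism of a general standard subspace. Among other things, they compared the sum
of the indices with the real codimension of the image of that subspace
\cite[Section 5]{CL25}. We know of no other proof of the full classification.

Our proof has three steps, and needs none of the analytic arguments just listed.
The outer factor only replaces the domain by a core, up to unitary equivalence.
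For an inner function $u$, the sum of the indices is $\dim H^2/uH^2$.
Division by $\cosh\zeta$ shows that they differ by at most one.
Explicit vectors then tell which index is larger when the sum is odd.
Condition \eqref{eq:growth} is never used.

Several ingredients are borrowed. The splitting of the outer factor, the use of roots of the
singular factor and the explicit vectors come from \cite{Tanimoto15}.
Lemmas \ref{lm:dense} and \ref{lm:codim} are classical facts about Hardy spaces
\cite{Beurling49, GMR16}, which we reprove. Proposition \ref{pr:difference} adapts to the strip
an argument for Hankel operators, whose eigenvalues $\lambda$ and $-\lambda$ have
multiplicities differing by at most one; see Megretskii, Peller and Treil \cite[Section I.2]{MPT95}.

Section \ref{preliminaries} fixes the notation and states the textbook results we use.
The three steps are carried out in Section \ref{di} and assembled in Section \ref{summary}.
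In Section \ref{squares} we recover the self-adjoint extension which \cite{Tanimoto15}
associates with a square.

\section{Preliminaries}\label{preliminaries}

\subsection{Hardy spaces}
Put $\SS:=\RR+i(-\pi,0)$. Let $H^\infty$ be the space of bounded analytic functions on $\SS$,
and $H^2$ the space of analytic functions on $\SS$ whose $L^2$-norms on horizontal lines are
uniformly bounded. By the Paley--Wiener theorem \cite[Theorem III.2.3]{SW71}, $H^2$ consists of
the functions
\[
 \xi(\zeta)=\int dt\, e^{it\zeta}\psi(t),\qquad (1+e^{\pi t})\psi(t)\in L^2(\RR).
\]
Thus $\xi$ has $L^2$-boundary values $\xi(\theta)$ and $\xi(\theta-\pi i)$, and we identify $\xi$
with the first one. The operator $(\shift\xi)(\theta):=\xi(\theta-\pi i)$ with domain $H^2$ is
positive and self-adjoint in $L^2(\RR)$, since it multiplies $\psi$ by $e^{\pi t}$.
We make $H^2$ a Hilbert space with the graph norm
\[
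 \|\xi\|_{H^2}^2:=\|\xi\|^2+\|\shift\xi\|^2 .
\]
Evaluation at $\zeta\in\SS$ is a continuous functional on $H^2$ by the Cauchy--Schwarz inequality.
It is nonzero because $e^{-\zeta^2}\in H^2$.

A function $v\in H^\infty$ has boundary values almost everywhere \cite[Theorem 11.32]{Rudin87}.
We write $M_v$ for multiplication by $v(\theta)$ on $L^2(\RR)$. For $\xi\in H^2$ we have
$v\xi\in H^2$ and
\begin{equation}\label{eq:mult}
 \shift M_v\xi=M_{v(\cdot-\pi i)}\shift\xi,\qquad \|v\xi\|_{H^2}\le\|v\|_\infty\|\xi\|_{H^2}.
\end{equation}
One can also divide out a zero, as is immediate from the definition of $H^2$:
\begin{itemize}
 \item[(D)] Let $v$ be analytic on $\SS$ except for a simple pole at $\alpha$, and bounded outside
 a small disk around $\alpha$. If $\eta\in H^2$ and $\eta(\alpha)=0$, then $v\eta\in H^2$.
\end{itemize}

\subsection{Inner and outer functions}
We use the canonical factorization \cite[Theorems 17.15--17.17]{Rudin87},
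transported from the disk to $\SS$ by a conformal map.
Let $\omega_\zeta$ be the harmonic measure on $\partial\SS$ seen from $\zeta$.
If $\phi\ge0$ is bounded on $\partial\SS$ and $\log\phi$ is $\omega_\zeta$-integrable, there is
$g\in H^\infty$, unique up to a phase, such that
\[
 \log|g(\zeta)|=\int\log\phi\,d\omega_\zeta\qquad(\zeta\in\SS).
\]
It satisfies $|g|=\phi$ almost everywhere on $\partial\SS$, and is called the {\bf outer} function
with modulus $\phi$. A function in $H^\infty$ is {\bf inner} if it has modulus $1$ almost everywhere
on $\partial\SS$. For every nonzero $f\in H^\infty$, the outer function with modulus $|f|$ exists,
and the quotient of $f$ by it is inner. Every inner function is the product of a zero-free inner
function (the singular factor) and a Blaschke product, whose factors are, up to phases,
\[
 b_\alpha(\zeta):=\frac{e^\zeta-e^\alpha}{e^\zeta-e^{\overline\alpha}},\qquad \alpha\in\SS.
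\]
For an inner function $u$, we put $\deg u:=n$ if $u=\sigma b_{\alpha_1}\cdots b_{\alpha_n}$ with a
constant $\sigma$, and $\deg u:=\infty$ otherwise.

\subsection{The bound state operator}
For $v\in H^\infty$, let $v^\sharp(\zeta):=\overline{v(\overline\zeta-\pi i)}$ be its reflection in the
middle line $\RR-\frac{\pi i}2$. Then $v^\sharp(\theta-\pi i)=\overline{v(\theta)}$.
We call $f\in H^\infty$ {\bf symmetric} if $f^\sharp=f$, or equivalently
$f(\theta-\pi i)=\overline{f(\theta)}$ almost everywhere. Such a function is real on the middle line.
For symmetric $f$ we define
\[
 A_f:=M_{\overline f}\shift,\qquad \dom(A_f)=H^2 .
\]
As $M_f$ is bounded, $A_f^*=\shift M_f$ \cite[Theorem 13.2]{Rudin91}. By \eqref{eq:mult} this
extends $A_f$, so $A_f$ is symmetric. For every $w\in H^\infty$, \eqref{eq:mult} also gives
\begin{equation}\label{eq:conj}
 A_{fww^\sharp}\,\xi=M_w^*A_fM_w\,\xi\qquad(\xi\in H^2).
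\end{equation}

The {\bf deficiency indices} of a symmetric operator $A$ are $n_\pm(A):=\dim\ker(A^*\mp i)$.
They do not change when $A$ is replaced by its closure.
If $A$ is closed, von Neumann's formula \cite[Section X.1]{RSII} states that $\dom(A^*)$ is the direct
sum of $\dom(A)$, $\ker(A^*-i)$ and $\ker(A^*+i)$. Hence
\begin{equation}\label{eq:vn}
 n_+(A)+n_-(A)=\dim\big(\dom(A^*)/\dom(A)\big).
\end{equation}
All dimensions are counted in $\{0,1,2,\dots,\infty\}$.

\section{Computing deficiency indices}\label{di}

\subsection{Removing the outer factor}\label{outer}
Let $f\neq0$ be symmetric. Take the outer function $g$ with
\[
 |g(\theta)|=1,\qquad |g(\theta-\pi i)|=|f(\theta-\pi i)| .
\]
In particular, $M_g$ is unitary. The reflection $g^\sharp$ is outer with the two moduli
interchanged, so $gg^\sharp$ is outer with modulus $|f|$. It is symmetric, and positive on the
middle line. Therefore
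\begin{equation}\label{eq:factor}
 f=ugg^\sharp,\qquad u\text{ symmetric and inner}.
\end{equation}
We call $u$ the {\bf inner factor} of $f$.

\begin{lemma}\label{lm:dense}
 If $g\in H^\infty$ is outer, then $gH^2$ is dense in $H^2$.
\end{lemma}
\begin{proof}
 Fix $\zeta\in\SS$, and let $K\in H^2$ represent the evaluation at $\zeta$.
 Let $g_k\in H^\infty$ be outer with modulus $\min(k,1/|g|)$, and choose its phase so that
 $v_k:=gg_k$ is positive at $\zeta$. Then $v_k$ is outer with modulus $\min(k|g|,1)$.
 Hence $\|v_k\|_\infty\le1$, and $v_k(\zeta)\to1$ as $k\to\infty$ by dominated convergence.
 Since $\<K,v_kK\>_{H^2}=v_k(\zeta)K(\zeta)=v_k(\zeta)\|K\|_{H^2}^2$, we get
 \[
  \|K-v_kK\|_{H^2}^2\le2\big(1-v_k(\zeta)\big)\|K\|_{H^2}^2\longrightarrow0 .
 \]
 So $K$ lies in the closure of $gH^2$. A vector orthogonal to $gH^2$ thus vanishes at $\zeta$,
 and $\zeta$ was arbitrary.
\end{proof}

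\begin{proposition}\label{pr:outer}
 The operator $A_u$ is closed, and $\overline{A_f}=M_g^*A_uM_g$.
 In particular, $n_\pm(A_f)=n_\pm(A_u)$.
\end{proposition}
\begin{proof}
 As $M_{\overline u}$ is unitary, the graph norm of $A_u$ is the norm of $H^2$. So $A_u$ is closed,
 and $gH^2$ is a core for it by Lemma \ref{lm:dense}. By \eqref{eq:conj}, $M_gA_fM_g^*$ is the
 restriction of $A_u$ to this core.
\end{proof}

From now on $u$ is a symmetric inner function, and $n_\pm:=n_\pm(A_u)$.

\subsection{The sum of the indices}

\begin{lemma}\label{lm:codim}
 For every inner function $v$, the codimension $d(v):=\dim(H^2/vH^2)$ equals $\deg v$.
\end{lemma}
\begin{proof}
 Multiplication by an inner function is an isometry of $H^2$, so the chain
 $H^2\supset vH^2\supset vwH^2$ gives $d(vw)=d(v)+d(w)$ for inner $v,w$.
 By (D), $b_\alpha H^2=\{\eta\in H^2:\eta(\alpha)=0\}$, so $d(b_\alpha)=1$.
 This settles the case of finite degree.

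 Next, $d(w)\ge1$ for every nonconstant inner function $w$. Otherwise multiplication by $w$
 would be unitary on $H^2$, and the functionals $\eta\mapsto\eta(\zeta)$ and
 $\eta\mapsto w(\zeta)\eta(\zeta)$ would have the same nonzero norm. This would give $|w|=1$
 in $\SS$, making $w$ constant.

 If $\deg v=\infty$, then $v$ is a product of arbitrarily many nonconstant inner functions:
 split off Blaschke factors if there are infinitely many, and take roots of the singular factor
 otherwise. Hence $d(v)=\infty$.
\end{proof}

\begin{proposition}\label{pr:sum}
 We have $n_++n_-=\deg u$.
\end{proposition}
\begin{proof}
 The unitary $M_u$ maps $\dom(A_u^*)=\dom(\shift M_u)$ onto $H^2$, and $\dom(A_u)$ onto $uH^2$.
 Now apply \eqref{eq:vn} and Lemma \ref{lm:codim}.
\end{proof}

\subsection{The difference of the indices}
Since $A_u^*=\shift M_u$, the unitary $M_u$ maps $\ker(A_u^*\mp i)$ onto
\[
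 E_\pm:=\{\eta\in H^2:\ u(\theta)\,\eta(\theta-\pi i)=\pm i\,\eta(\theta)\}.
\]
Thus $n_\pm=\dim E_\pm$.

\begin{proposition}\label{pr:difference}
 We have $n_+\le n_-+1$ and $n_-\le n_++1$.
\end{proposition}
\begin{proof}
 The function $1/\cosh\zeta$ satisfies the hypothesis of (D) with $\alpha=-\frac{\pi i}2$,
 and $\cosh(\theta-\pi i)=-\cosh\theta$. Therefore $\eta\mapsto\eta/\cosh$ maps
 $\{\eta\in E_\pm:\eta(-\frac{\pi i}2)=0\}$ injectively into $E_\mp$.
 This subspace has codimension at most one in $E_\pm$.
\end{proof}

\subsection{Finite Blaschke products}
It remains to find the larger index when $\deg u$ is odd.
Let $u=\sigma b_{\alpha_1}\cdots b_{\alpha_n}$. The constant $\sigma$ is the limit of
$u(\theta-\frac{\pi i}2)$ as $\theta\to+\infty$, so it is real and $\sigma=\pm1$.
We write $n_\sigma$ and $E_\sigma$ according to this sign.

\begin{proposition}\label{pr:sign}
 If $n=2m+1$, then $n_\sigma\ge m+1$.
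\end{proposition}
\begin{proof}
 Put $q(z):=\prod_j(z-e^{\overline{\alpha_j}})$ and
 \[
  \eta_k(\zeta):=\frac{e^{(k+\frac12)\zeta}}{q(e^\zeta)},\qquad k=0,2,\dots,2m .
 \]
 The roots of $q$ lie in the open upper half-plane, so $|q(z)|\ge c(1+|z|)^n$ on the lower half-plane,
 with $c>0$. Hence $|\eta_k(\zeta)|\le c^{-1}e^{-|\re\zeta|/2}$ on $\SS$, and the $\eta_k$
 are $m+1$ linearly independent elements of $H^2$.

 By symmetry, the zeros of $u$ are invariant, with multiplicities, under
 $\alpha\mapsto\overline\alpha-\pi i$. As $n$ is odd, it follows that
 $q(-z)=-\prod_j(z-e^{\alpha_j})$, that is, $u(\theta)=-\sigma q(-e^\theta)/q(e^\theta)$.
 As $k$ is even,
 \[
  u(\theta)\,\eta_k(\theta-\pi i)
  =-\sigma\frac{q(-e^\theta)}{q(e^\theta)}\cdot\frac{-i\,e^{(k+\frac12)\theta}}{q(-e^\theta)}
  =\sigma i\,\eta_k(\theta).
 \]
 So all the $\eta_k$ belong to $E_\sigma$.
\end{proof}

\section{Summary: the deficiency indices}\label{summary}

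\subsection{The general case}

\begin{theorem}\label{th:all}
 Let $f\in H^\infty$ be nonzero with $f(\theta-\pi i)=\overline{f(\theta)}$ almost everywhere.
 The deficiency indices $(n_+,n_-)$ of $M_{\overline f}\shift$ are
 \begin{itemize}
  \item $(\infty,\infty)$ if $f$ has a nonconstant singular factor or infinitely many zeros in $\SS$;
  \item $(m,m)$ if the singular factor is constant and $f$ has $2m$ zeros;
  \item $(m+1,m)$ if the singular factor is constant, $f$ has $2m+1$ zeros and $\sigma=1$;
  \item $(m,m+1)$ if the singular factor is constant, $f$ has $2m+1$ zeros and $\sigma=-1$.
 \end{itemize}
 Here zeros are counted with multiplicity, and $\sigma$ is the sign of $f(\theta-\frac{\pi i}2)$ for
 large positive $\theta$.
\end{theorem}
\begin{proof}
 By Proposition \ref{pr:outer} we may replace $f$ by its inner factor $u$, which has the same sign
 as $f$ on the middle line. By Propositions \ref{pr:sum} and \ref{pr:difference}, the indices add up
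 to $\deg u$, and neither exceeds the other by more than one. This determines them if $\deg u$ is
 infinite or even. If it is odd, Proposition \ref{pr:sign} shows that the larger one is $n_\sigma$.
\end{proof}

In \cite{Tanimoto15} the constant factors of $f$ and of its finite Blaschke product are dropped,
which amounts to taking $\sigma=1$. The first three cases are therefore
\cite[Theorem 4.1]{Tanimoto15} without the hypothesis \eqref{eq:growth}.
The fourth reflects the fact that $f\mapsto-f$ interchanges the indices.

\subsection{Polar decomposition}
Multiplication operators commute, so Proposition \ref{pr:outer} can be written as
\[
 \overline{A_f}=M_{\overline u}\cdot\big(M_g^*\shift M_g\big).
\]
The first factor is unitary, and the second is positive, injective and self-adjoint.
This is the polar decomposition of $\overline{A_f}$, for every nonzero symmetric $f$.

\section{Squares}\label{squares}
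The other result of \cite{Tanimoto15}, Theorem 5.1 there, can be read off from \eqref{eq:conj}.
The construction is Tanimoto's. It uses the symmetry of $h$, which we make explicit in the statement.

\begin{theorem}
 Let $f=h^2$, where $h\in H^\infty$ is nonzero and symmetric. Then $A_f$ has a self-adjoint extension
 $M_w^*\shift M_w$ with $M_w$ unitary. One can take for $w$ the product of the inner factor of $h$
 and the function $g$ of \eqref{eq:factor}.
\end{theorem}
\begin{proof}
 Let $v$ be the inner factor of $h$. Then $f=v^2gg^\sharp$, and $v^\sharp=v$.
 So $w:=vg$ satisfies $f=ww^\sharp$ and $|w(\theta)|=1$.
 Since $A_1=\shift$, \eqref{eq:conj} gives $A_f\subset M_w^*\shift M_w$.
\end{proof}

\section{Concluding remarks}
By Theorem \ref{th:all}, $A_f$ is essentially self-adjoint exactly when $f\neq0$ is outer,
whatever its zeros on the boundary or its decay at infinity. It fails to have a self-adjoint extension
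exactly when the inner factor is a finite Blaschke product of odd degree.
Our argument concerns only the one-particle operator. It does not address the self-adjointness
problems for several particles discussed in \cite{Tanimoto16}.

{\small
\begin{thebibliography}{99}

\bibitem{Beurling49}
A.~Beurling.
\newblock On two problems concerning linear transformations in Hilbert space.
\newblock {\em Acta Math.}, 81:239--255, 1949.

\bibitem{CT15}
D.~Cadamuro and Y.~Tanimoto.
\newblock Wedge-local fields in integrable models with bound states.
\newblock {\em Comm. Math. Phys.}, 340:661--697, 2015.

\bibitem{CL25}
R.~Correa da Silva and G.~Lechner.
\newblock Inclusions of standard subspaces.
\newblock arXiv:2506.16085, 2025.

\bibitem{GMR16}
S.~R. Garcia, J.~Mashreghi and W.~T. Ross.
\newblock {\em Introduction to model spaces and their operators}.
\newblock Cambridge University Press, 2016.

\bibitem{MPT95}
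A.~V. Megretskii, V.~V. Peller and S.~R. Treil.
\newblock The inverse spectral problem for self-adjoint Hankel operators.
\newblock {\em Acta Math.}, 174:241--309, 1995.

\bibitem{RSII}
M.~Reed and B.~Simon.
\newblock {\em Methods of modern mathematical physics. II. Fourier analysis, self-adjointness}.
\newblock Academic Press, 1975.

\bibitem{Rudin87}
W.~Rudin.
\newblock {\em Real and complex analysis}.
\newblock McGraw-Hill, third edition, 1987.

\bibitem{Rudin91}
W.~Rudin.
\newblock {\em Functional analysis}.
\newblock McGraw-Hill, second edition, 1991.

\bibitem{SW71}
E.~M. Stein and G.~Weiss.
\newblock {\em Introduction to Fourier analysis on Euclidean spaces}.
\newblock Princeton University Press, 1971.

\bibitem{Tanimoto15}
Y.~Tanimoto.
\newblock Self-adjointness of bound state operators in integrable quantum field theory.
\newblock arXiv:1508.06402, 2015.

\bibitem{Tanimoto16}
Y.~Tanimoto.
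\newblock Bound state operators and wedge-locality in integrable quantum field theories.
\newblock {\em SIGMA}, 12:100, 39 pages, 2016.

\end{thebibliography}
}
\end{document}
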